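\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{\Large\bf A short derivation of the skew orthogonal polynomials
for the partly symmetric real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\bf Abstract
\end{center}
\noindent
The eigenvalue correlations of the partly symmetric real Ginibre ensemble are
governed by a skew inner product with two terms, one for the real and one for
the complex eigenvalues. Forrester and Nagao expressed its skew orthogonal
polynomials in terms of Hermite polynomials. We give a short and self-contained
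proof of their theorem, including the normalization. When a certain first order
differential operator is applied to one argument, the two terms add up to a
Gaussian average over the plane. The same operator maps each even polynomial of
the family to its odd partner, and the theorem is thereby reduced to one
Gaussian integral. No recurrences are solved, and no use is made of the joint
eigenvalue density, of Pfaffians or of matrix averages.

\section{Introduction}
Of the three Gaussian ensembles of non-Hermitian random matrices introduced by
Ginibre \cite{Gi65}, the one with real entries is distinguished by having two
species of eigenvalues, real ones and complex conjugate pairs. This remains true
of its partly symmetric (or elliptic) deformation, in which a parameter $\tau$
leads from the real Ginibre ensemble at $\tau=0$ to the Gaussian orthogonal
ensemble at $\tau=1$. The joint eigenvalue probability density function (PDF)
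is known from \cite{LS91,Ed97}, and it gives rise to Pfaffian formulas for
averages and correlations \cite{Si07,FN07,So07,BS09}. These formulas become
explicit once the polynomials which are skew orthogonal for an associated skew
inner product are known. The polynomials and their normalization were found by
Forrester and Nagao \cite[Theorem 1]{FN08}, and our purpose is to give a simpler
proof of that theorem.

Two routes to the result have been followed previously. The original one
\cite{FN08} determines every skew inner product between an odd and an even
Hermite polynomial. Six integrations by parts, combined with the
differentiation formula, the three term recurrence and the orthogonality of the
Hermite polynomials in the plane, produce four inhomogeneous recurrences in two
indices. These are added in pairs and solved, and skew orthogonality is checked
from the solution.

The second route goes back to the random matrices. For $\tau=0$, Sommers
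\cite{So07} (see also \cite{SW08}) read off the kernel from Edelman's density of
complex eigenvalues. For general $\tau$, Akemann, Phillips and Sommers
\cite{APS09} obtained it by using Grassmann variables to average a product of
two characteristic polynomials. Akemann, Kieburg and Phillips \cite{AKP10} then
wrote the skew orthogonal polynomials themselves as matrix averages, and so
recovered the polynomials of \cite{FN08}. Such averages are quick to evaluate,
especially for $\tau=0$ \cite{Fo13,FI16}, and this is the method presented in
the review \cite[\S 2.4]{BF23}. However, to relate them to the skew inner
product one needs the joint eigenvalue PDF, and thus the Jacobian of the real
Schur decomposition, together with a Pfaffian integration formula summed over
the number of real eigenvalues.

Here only the definition of the skew inner product $\langle\cdot,\cdot\rangle$
and elementary calculus are used. We show that for arbitrary polynomials $f,g$
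\begin{equation}\label{intro}
\langle f,\; zg-(1+\tau)g'\rangle
=2\sqrt{2\pi}\,(1+\tau)\,\E\big[f(z)g(\bar z)\big],
\end{equation}
where $\E$ is a Gaussian average over the plane. Apart from a parity
observation, the theorem is this identity with $f$ and $g$ even Hermite
polynomials. The idea of linking a skew inner product to a symmetric one by a
first order operator is borrowed from the theory of ensembles on the real line,
as developed by Adler and van Moerbeke \cite{AM02} and by Adler, Forrester,
Nagao and van Moerbeke \cite{AFNM00}. The cancellation between real and complex
terms which underlies (\ref{intro}) is already present, for Hermite polynomials,
in the recurrences of \cite{FN08}. A related use of Green's theorem, for
$\tau=0$ and with the integration restricted to a disk, occurs in recent work of
Byun and Lee \cite[\S 3]{BL26}. What shortens the argument is to absorb the
Gaussian weight into $f$ and $g$ as an analytic factor. The complex term then
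involves the derivative of a single function of one variable, and the real term
is a multiple of the value of that function at the origin.

Section 2 contains the definitions, along with a proof of the orthogonality of
the Hermite polynomials in the plane. The identity (\ref{intro}) is established
in Section 3, and the theorem is deduced from it in Section 4.

\section{Definition of the skew inner product and the Hermite polynomials}
With $M$ a square matrix of independent standard real Gaussians, a member of the
partly symmetric real Ginibre ensemble can be realized as
$\frac12\sqrt{1+\tau}\,(M+M^T)+\frac12\sqrt{1-\tau}\,(M-M^T)$. The range
considered in \cite{FN08} is $0<\tau<1$, with $\tau=0$ as a limit. It costs
nothing to allow $-1<\tau<1$, and we do so throughout. We write $z=x+iy$ and
$$
\gamma:=\sqrt{\frac{2}{1-\tau^2}},\qquad\text{so that}\qquad
\gamma^2=\frac1{1+\tau}+\frac1{1-\tau}.
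$$
The skew inner product of the ensemble is the bilinear form on polynomials
$\langle f,g\rangle:=\langle f,g\rangle_{\rm r}+\langle f,g\rangle_{\rm c}$,
where
\begin{equation}\label{def}
\begin{aligned}
\langle f,g\rangle_{\rm r}&:=\int_{-\infty}^\infty dx\int_{-\infty}^\infty dy\,
e^{-\frac{x^2+y^2}{2(1+\tau)}}f(x)g(y)\sgn(y-x),\\
\langle f,g\rangle_{\rm c}&:=2i\int_{-\infty}^\infty dx\int_0^\infty dy\,
e^{\frac{y^2-x^2}{1+\tau}}\erfc(\gamma y)
\big(f(z)g(\bar z)-g(z)f(\bar z)\big),
\end{aligned}
\end{equation}
and $\erfc u:=\frac2{\sqrt\pi}\int_u^\infty e^{-v^2}dv$. Since
$\erfc u\le e^{-u^2}$ for $u\ge0$, we have
\begin{equation}\label{bound}
e^{\frac{y^2-x^2}{1+\tau}}\erfc(\gamma|y|)\le
e^{\frac{y^2-x^2}{1+\tau}}e^{-\gamma^2y^2}
=e^{-\frac{x^2}{1+\tau}-\frac{y^2}{1-\tau}},
\end{equation}
so the integrals converge absolutely.

Both exponentials in (\ref{def}) can be absorbed into the entire functions
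$$
F(z):=e^{-\frac{z^2}{2(1+\tau)}}f(z),\qquad
G(z):=e^{-\frac{z^2}{2(1+\tau)}}g(z).
$$
Doing this, and replacing $y$ by $-y$ in the term containing $g(z)f(\bar z)$,
gives
\begin{equation}\label{FG}
\begin{aligned}
\langle f,g\rangle_{\rm r}&=\int_{\mathbb R^2}\sgn(y-x)\,F(x)G(y)\,dx\,dy,\\
\langle f,g\rangle_{\rm c}&=2i\int_{\mathbb R^2}\sgn(y)\erfc(\gamma|y|)\,
F(z)G(\bar z)\,dx\,dy.
\end{aligned}
\end{equation}

We denote by $\E$ the average with respect to the Gaussian on the right of
(\ref{bound}),
\begin{equation}\label{E}
\E[\,\cdot\,]:=\frac1{\pi\sqrt{1-\tau^2}}\int_{\mathbb R^2}(\,\cdot\,)\,
e^{-\frac{x^2}{1+\tau}-\frac{y^2}{1-\tau}}\,dx\,dy,
\end{equation}
and we define monic polynomials $C_n$ by
\begin{equation}\label{gen}
e_s(z):=e^{sz-\tau s^2/2}=\sum_{n=0}^\infty C_n(z)\frac{s^n}{n!}.
\end{equation}
Comparison with $e^{2\xi u-u^2}=\sum_n H_n(\xi)u^n/n!$ identifies them as the
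scaled Hermite polynomials $C_n(z)=(\tau/2)^{n/2}H_n(z/\sqrt{2\tau})$, with
$C_n(z)=z^n$ when $\tau=0$. In particular $C_n$ has the parity of $n$. Their
orthogonality in the plane is well known \cite{EM90,DGIL94}, and we include the
standard proof.

\begin{lemma}\label{orth}
For all $m,n\ge0$ we have $\E[C_m(z)C_n(\bar z)]=n!\,\delta_{m,n}$.
\end{lemma}

\begin{proof}
Under $\E$ the variables $x$ and $y$ are independent centred Gaussians with
variances $(1+\tau)/2$ and $(1-\tau)/2$. As $sz+t\bar z=(s+t)x+i(s-t)y$,
$$
\E[e_s(z)e_t(\bar z)]
=\exp\Big(\frac{1+\tau}4(s+t)^2-\frac{1-\tau}4(s-t)^2-\frac\tau2(s^2+t^2)\Big)
=e^{st}.
$$
Now apply $\partial_s^m\partial_t^n$ at $s=t=0$. The Gaussian decay permits this
to be done under the integral sign.
\end{proof}

\section{Reduction of the skew inner product to a Gaussian average}
The form (\ref{FG}) simplifies when $G$ is replaced by its derivative. At the
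level of polynomials this corresponds to the operator
\begin{equation}\label{A}
(\A g)(z):=zg(z)-(1+\tau)g'(z)=-(1+\tau)\,e^{\frac{z^2}{2(1+\tau)}}\,G'(z).
\end{equation}

\begin{prop}\label{key}
For all polynomials $f$ and $g$,
\begin{equation}\label{keyeq}
\langle f,\A g\rangle=2\sqrt{2\pi}\,(1+\tau)\,\E[f(z)g(\bar z)].
\end{equation}
\end{prop}

\begin{proof}
By (\ref{A}), we must evaluate (\ref{FG}) with $-(1+\tau)G'$ in place of $G$.
Both terms will be expressed through
$$
h(y):=\int_{-\infty}^\infty F(x+iy)\,G(x-iy)\,dx.
$$
The integrand is a polynomial in $x,y$ times $e^{(y^2-x^2)/(1+\tau)}$. Hence we
may differentiate under the integral sign, and $h(y)$ is a polynomial times
$e^{y^2/(1+\tau)}$.

For the real term, $\int_{-\infty}^\infty\sgn(y-x)G'(y)\,dy=-2G(x)$ gives
\begin{equation}\label{real}
\frac{\langle f,\A g\rangle_{\rm r}}{1+\tau}=2h(0).
\end{equation}
For the complex term, an integration by parts in $x$ shows that
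$$
h'(y)=i\int_{-\infty}^\infty\big(F'(z)G(\bar z)-F(z)G'(\bar z)\big)\,dx
=-2i\int_{-\infty}^\infty F(z)G'(\bar z)\,dx,
$$
and therefore
\begin{equation}\label{complex}
\begin{aligned}
\frac{\langle f,\A g\rangle_{\rm c}}{1+\tau}
&=\int_{-\infty}^\infty\sgn(y)\erfc(\gamma|y|)\,h'(y)\,dy\\
&=-2h(0)+\frac{2\gamma}{\sqrt\pi}\int_{-\infty}^\infty e^{-\gamma^2y^2}h(y)\,dy.
\end{aligned}
\end{equation}
The second line is an integration by parts on each half line. Indeed
$\sgn(y)\erfc(\gamma|y|)$ jumps by $2$ at the origin and has derivative
$-\frac{2\gamma}{\sqrt\pi}e^{-\gamma^2y^2}$ elsewhere, while the terms at
infinity vanish by (\ref{bound}).

On adding (\ref{real}) and (\ref{complex}), $h(0)$ cancels. By the equality in
(\ref{bound}) and the definition (\ref{E}), what remains is
$$
\frac{2\gamma}{\sqrt\pi}\;\pi\sqrt{1-\tau^2}\;\E[f(z)g(\bar z)]
=2\sqrt{2\pi}\;\E[f(z)g(\bar z)],
$$
as required.
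\end{proof}

We remark that (\ref{real}) by itself is the Gaussian case of the relation on
the real line used in \cite{AFNM00}. The effect of the complex eigenvalues is to
replace $h(0)$ in that relation by a Gaussian average of $h(y)$.

\section{Skew orthogonal polynomials and their normalization}
The theorem of Forrester and Nagao now follows by choosing $f$ and $g$ to be
Hermite polynomials. We use the convention $C_{-1}:=0$.

\begin{thm}\label{main}
Let $-1<\tau<1$, and define monic polynomials by
\begin{equation}\label{R}
R_{2n}:=C_{2n},\qquad R_{2n+1}:=C_{2n+1}-2n\,C_{2n-1}\qquad(n=0,1,\dots).
\end{equation}
Then for all $j,k\ge0$
\begin{gather}
\langle R_{2j},R_{2k}\rangle=\langle R_{2j+1},R_{2k+1}\rangle=0,\label{same}\\
\langle R_{2j},R_{2k+1}\rangle=r_j\,\delta_{j,k},\qquad
r_j:=2\sqrt{2\pi}\,(1+\tau)\,(2j)!.\label{opp}
\end{gather}
\end{thm}

\begin{proof}
If $f$ and $g$ are both even or both odd, then each integrand in (\ref{FG})
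changes sign under $(x,y)\mapsto(-x,-y)$. This proves (\ref{same}).

Next, $\A e_s=(z-\tau s-s)e_s=(\partial_s-s)e_s$. Equating coefficients in
(\ref{gen}) gives $\A C_n=C_{n+1}-nC_{n-1}$, and so by Proposition \ref{key} and
Lemma \ref{orth}
\begin{equation}\label{all}
\langle C_m,\;C_{n+1}-nC_{n-1}\rangle=2\sqrt{2\pi}\,(1+\tau)\,n!\,\delta_{m,n}
\qquad(m,n\ge0).
\end{equation}
The case $m=2j$, $n=2k$ is (\ref{opp}).
\end{proof}

The value $\tau=0$ is covered without taking a limit. It gives the polynomials
$z^{2n}$ and $z^{2n+1}-2nz^{2n-1}$ of the real Ginibre ensemble, with
$r_n=2\sqrt{2\pi}\,(2n)!$, first stated in \cite{FN07}. The table of skew inner
products from which the theorem was deduced in \cite{FN08} has not been needed,
and can instead be obtained as a consequence.

\begin{cor}\label{gram}
The skew inner product $\langle C_{2j+1},C_{2k}\rangle$ vanishes for $j<k$,
while for $j\ge k$
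$$
\langle C_{2j+1},C_{2k}\rangle=-\frac{2^jj!}{2^kk!}\,r_k
=-2^{j+k+3/2}\,j!\,\Gamma(k+\tfrac12)\,(1+\tau).
$$
\end{cor}

\begin{proof}
By (\ref{R}) the sum $\sum_{l=0}^jR_{2l+1}/(2^ll!)$ telescopes to
$C_{2j+1}/(2^jj!)$. Pair it with $C_{2k}=R_{2k}$, using (\ref{opp}) and the
antisymmetry of (\ref{def}). The last form follows from
$\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/(4^kk!)$.
\end{proof}

The relation to the calculation of Forrester and Nagao can now be made precise.
Up to antisymmetry, the two recurrences for $\langle C_{2j+1},C_{2k}\rangle$
reached at the end of their proof are the cases $(m,n)=(2k,2j+2)$ with $k\ge1$,
and $(m,n)=(2j+1,2k+1)$, of (\ref{all}). Their initial value is the case
$m=n=0$. All three are thus instances of Proposition \ref{key}, whose proof does
not involve Hermite polynomials. The formula $R_{2n+1}=\A C_{2n}$ is also due to
them. In \cite{FN08} it is noted after the proof, for use in analyzing the
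correlations, whereas here it is the reason that no recurrence has to be solved.

\end{document}
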